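\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mbar}{\overline{\mathcal M}}
\begin{document}

\begin{center}
{\bf\large Rationally Connected Symplectic Manifolds Whose\\
Two-Point Gromov-Witten Invariants Vanish}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{130mm}
\begin{center}{\bf Abstract}\end{center}
In every even dimension at least $18$ we construct a closed simply connected
symplectic manifold in which, for every tame almost complex structure, any two
points lie on a connected holomorphic curve of genus zero, although all rational
genus zero Gromov-Witten invariants with two point insertions vanish. Both
properties persist under deformation of the symplectic form. Thus geometric and
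symplectic rational connectedness are not equivalent.
\end{minipage}
\end{center}

\section{Introduction}

Symplectic birational geometry defines its basic classes of manifolds by
Gromov-Witten invariants \cite{HLR}, \cite{LtR}. A closed symplectic manifold is
{\it uniruled} if it has a nonzero genus zero invariant, in a nonzero class, with
a point insertion. It is {\it symplectically rationally connected} if it has one
with two point insertions. In the second case, for every tame almost complex
structure $J$, any two points lie on a $J$-holomorphic stable map of genus zero.

It is natural to ask whether the existence of the curves forces an invariant to
be nonzero. For uniruled projective manifolds this is a theorem of Koll\'ar and
Ruan \cite{K}, \cite{R}. For rationally connected projective manifolds it is the
standard approach to Koll\'ar's conjecture on the symplectic invariance of
rational connectedness. After work of Voisin \cite{V} and Tian \cite{Ti}, Zhou
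\cite{Zh} proved it for all threefolds; see also \cite{Ta} and \cite{PD}. For
general symplectic manifolds, McDuff \cite{M2} asked whether spheres through
every point, for one tame $J$ or for a significant class of them, force
uniruledness. Zinger \cite{Zi} discusses questions of this kind for both one and
two points.

We answer the two-point question negatively, even under its strongest
hypothesis, namely that the curves exist for every tame $J$ and every deformation
of the symplectic form.

\medskip
{\bf Theorem 1.1:} For every $n\geq 9$ there is a closed simply connected
symplectic manifold $(X,\omega)$ of dimension $2n$ and a class $A\in H_2(X;\Z)$
with the following properties.
\begin{enumerate}
\item[(1)] Let $\omega'$ be joined to $\omega$ by a path of symplectic forms, and
let $J$ be tamed by $\omega'$. Then any two points of $X$ lie on a
$J$-holomorphic stable map of genus zero and class $A$.
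\item[(2)] $\langle pt,pt,\alpha_1,\ldots,\alpha_k\rangle^X_\beta=0$ for all
$\beta\in H_2(X;\Z)$, $k\geq0$ and $\alpha_1,\ldots,\alpha_k\in H^*(X;\Q)$.
\end{enumerate}

Here and below $\langle\ \rangle$ denotes the usual rational-valued genus zero
invariants. Our examples are blow-ups, and we use the following notation. The
manifold $(M,\omega_0)$ is closed and symplectic, with $[\omega_0]$ integral. The
map $i:Z\to M$ embeds a closed connected symplectic submanifold of codimension
$2s\geq4$, with normal bundle $N$. The blow-up along $Z$ is $\pi:X\to M$. Its
exceptional divisor is $j:E\to X$, with projection $\kappa:E\to Z$, and $e$ is
the class of a line in a fiber of $\kappa$. For $A\in H_2(M;\Z)$, let $A^!$ be
the class with $\pi_*A^!=A$ and $E\cdot A^!=0$.

If the curves through a point of $M$ do not meet $Z$ in rational homology, then
blowing up $Z$ should not change their count. The next theorem makes this
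precise.

\medskip
{\bf Theorem 1.2:} Suppose that
$$
\langle pt,a_1,\ldots,a_k,\tau_{m_1}(i_*\delta_1),\ldots,
\tau_{m_l}(i_*\delta_l)\rangle^M_A=0 \eqno(1.1)
$$
whenever $l\geq1$, for all $A$, all $m_t\geq0$ and all rational classes
$a_t$, $\delta_t$. Then an invariant
$\langle pt,\pi^*a_1,\ldots,\pi^*a_k,j_*u_1,\ldots,j_*u_l\rangle^X_\beta$
vanishes unless $l=0$ and $\beta=A^!$ for some $A$. In that case it equals
$\langle pt,a_1,\ldots,a_k\rangle^M_A$.

\medskip
We apply this to a product $M=\PP^r\times Y$, where $Y$ is a threefold of general
type. The center $Z$ will meet a fiber $\PP^r\times\{pt\}$ in a cycle whose class
in $Z$ is torsion but nonzero. Let $q:M\to Y$ be the projection. For
$Z=S^2\times B$, let $\rho:Z\to B$ be the projection and let $\sigma$ be the
pullback of the generator of $H^2(S^2;\Z)$.

\medskip
{\bf Theorem 1.3:} Let $r\geq6$, and let $Y\subset\PP^4$ be a smooth hypersurface
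of degree $r+2$. Give $M=\PP^r\times Y$ the product K\"ahler form in the class
$h+H$, where $h$ and $H$ are the hyperplane classes of the factors. For every
sufficiently large prime $p$ there are a closed aspherical symplectic
$6$-manifold $B$ and a symplectic embedding $i:Z=S^2\times B\to M$, for a product
form on $Z$, such that the following hold, with $f=q\circ i$.
\begin{enumerate}
\item[(a)] The class $C=i_*[S^2\times\{pt\}]$ satisfies $h(C)=0$ and $H(C)=1$.
\item[(b)] $f^*H=\sigma+\rho^*y$, where $y\in H^2(B;\Z)$ and $y^2\neq0$ in
$H^4(B;\F_p)$.
\item[(c)] $f^*[pt]=0$ in $H^6(Z;\Q)$.
\end{enumerate}

Property (c) gives (1.1). Property (b) allows curves to pass from one fiber to
another through the exceptional divisor. Let $L$ be the class of a line in
$\PP^r$.

\medskip
{\bf Theorem 1.4:} In the situation of Theorem 1.3, assume $p>r+2$ and put
$\beta_0=C^!+e$. Let $J$ be tamed by a form in the deformation class of the
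blow-up $X$. Then any two points of $X$ are joined by a chain of seven genus zero
$J$-holomorphic stable maps, of classes
$$
L^!,\ \beta_0,\ L^!,\ \beta_0,\ L^!,\ \beta_0,\ L^!.
$$

Blowing up along an embedding supplied by Gromov's $h$-principle is McDuff's
method for producing non-K\"ahler manifolds \cite{M1}. The proof of Theorem 1.2
uses Hu's comparison of two symplectic cuts \cite{H} and the triangularity
argument of Hu, Li and Ruan \cite{HLR}. The proof of Theorem 1.4 uses the
integral virtual classes proposed by Fukaya and Ono \cite{FO} and constructed by
Bai and Xu \cite{BX}. Counts modulo $p$ have been used before to produce spheres
through every point, for example in \cite{BSWX}.

Our manifolds are uniruled, so we do not settle McDuff's one-point question. The
curves in Theorem 1.1 are allowed to be reducible.

Section 2 collects the results we use. Theorem 1.2 is proved in Section 3,
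Theorem 1.3 in Section 4, and Theorems 1.4 and 1.1 in Section 5.

\section{Preliminary Results}

\subsection{Blow-ups and Adapted Almost Complex Structures}

Give $N$ a compatible complex structure. Identify a closed disc bundle
$U\subset N$ with a neighborhood of $Z$, inducing along $Z$ the symplectic
splitting $TM=TZ\oplus N$. A tame almost complex structure $J_Z$ on $Z$ and a
complex connection on $N$ define an almost complex structure on $U$ for which
$U\to Z$ is holomorphic. It is tamed by $\omega_0$ if $U$ is small. We call a
tame extension $J$ of it to $M$ {\it adapted}.

The blow-up $X$ is obtained by replacing $U$ by its preimage $\tilde U$ in the
tautological bundle ${\cal O}(-1)$ over $E=\PP(N)$. The connection defines an
almost complex structure on $\tilde U$. Hence an adapted $J$ lifts to a structure
$\tilde J$ on $X$ for which $\pi$ is holomorphic.

Let $\eta$ be a closed form representing $-PD(E)$ which is positive on the fibers
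of $\kappa$. The function $\pi^*\omega_0(v,\tilde Jv)$ on the unit tangent bundle
is nonnegative, and vanishes only on vectors tangent to these fibers. So
$\omega=\pi^*\omega_0+\varepsilon\eta$ tames $\tilde J$ for small
$\varepsilon>0$. These forms lie in the deformation class of the symplectic
blow-up \cite{M1}, \cite{MS1}.

Put $\lambda=c_1({\cal O}(1))\in H^2(E)$. With any coefficients we have
$$
j_*u\cdot j_*u'=-j_*(\lambda uu'),\qquad
\pi^*i_*\delta=\sum_{k=0}^{s-1}j_*\bigl(\lambda^k\,
\kappa^*(c_{s-1-k}(N)\,\delta)\bigr). \eqno(2.1)
$$
The first identity is the self-intersection formula. For the second, split
$\kappa^*N={\cal O}(-1)\oplus Q$. The Thom class of $N$ pulls back to the Thom
class of ${\cal O}(-1)$ times $c_{s-1}(Q)$.

\subsection{Symplectic Embeddings}

{\bf Proposition 2.1: (\cite{G} Section 3.4.2, \cite{EM} Chapter 12)} Let
$(Z,\omega_Z)$ and $(M,\omega_0)$ be symplectic, with $\dim Z\leq\dim M-4$. Let
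$i_0:Z\to M$ be an embedding with $i_0^*[\omega_0]=[\omega_Z]$. Suppose that
$di_0$ is homotopic, through injective bundle maps over $i_0$, to a bundle map
preserving the symplectic forms. Then $i_0$ is isotopic to an embedding $i$ with
$i^*\omega_0=\omega_Z$.

\subsection{Integral Virtual Classes}

In this subsection $X$ is any closed connected symplectic $2n$-manifold, $J$ is
tame and $\beta\neq0$. Let $\Mbar=\Mbar_{0,2}(X,\beta,J)$ be the space of stable
maps. Its virtual dimension is $v=2(n+c_1(\beta)-1)$. Let
$ev=(ev_1,ev_2):\Mbar\to X\times X$ be the evaluation map.

\medskip
{\bf Proposition 2.2: (\cite{BX}, with the charts of \cite{AMS1}, \cite{AMS2})}
To each continuous map $\phi$ from $\Mbar$ to a manifold $W$ there is associated
a class $\phi_*[\Mbar]\in H_v(W;\Z)$. It is natural in $W$, depends only on the
homotopy class of $\phi$, and has the following properties.
\begin{enumerate}
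\item[(1)] The class $ev_*[\Mbar]\in H_v(X\times X;\Z)$ depends only on $\beta$
and the deformation class of the symplectic form.
\item[(2)] Let $W$ be closed, connected and oriented, of dimension $v$. Suppose
that over some nonempty open subset of $W$ the map $\phi$ is a homeomorphism, and
that the preimage consists of regular simple maps with smooth domain. Then
$\phi_*[\Mbar]=\pm[W]$, where the sign compares the orientations.
\end{enumerate}

We recall how this is obtained. The space $\Mbar$ is the zero set of a section of
an orbibundle, in a global Kuranishi chart with a normal complex structure. Bai
and Xu construct arbitrarily small perturbations of the section whose zeros
without isotropy form an oriented pseudocycle, unique up to cobordism. One extends
$\phi$ to a neighborhood of $\Mbar$ in the chart and pushes this pseudocycle
forward. Away from the points with isotropy the perturbations are ordinary
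transverse ones, so (2) is the usual computation of a degree.

Now take coefficients in $\F_p$. Define an operator on $H^*(X;\F_p)$ by
$$
T_\beta(a)=PD\,(pr_2)_*\bigl(pr_1^*a\cap ev_*[\Mbar]\bigr).
$$
By Proposition 2.2 it is a deformation invariant. We say that a compact set
$K\subset X$ {\it carries} $a$ if $PD(a)$ comes from $H_*(V;\F_p)$ for every open
set $V\supset K$. By naturality of the cap product, the classes carried by $K$
form an ideal. Only $K=X$ carries $1$.

\medskip
{\bf Lemma 2.3:} If $K$ carries $a$, then $ev_2(ev_1^{-1}(K))$ carries
$T_\beta(a)$.

\medskip
{\bf Proof:} Let $V'$ be an open set containing $ev_2(ev_1^{-1}(K))$. The compact
set $ev_1(ev_2^{-1}(X\setminus V'))$ is disjoint from $K$. Choose an open set
$V\supset K$ whose closure is also disjoint from it. Then $ev$ takes values in
the open set
$$
O=\bigl((X\setminus\overline V)\times X\bigr)\cup(X\times V'),
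$$
so $ev_*[\Mbar]$ comes from a class $\Gamma\in H_v(O;\Z)$. Represent $PD(a)$ by a
cycle with compact support $K'\subset V$. Then $a$ lifts to
$H^*(X,X\setminus K';\F_p)$. The open sets $O\setminus(K'\times X)$ and
$X\times V'$ cover $O$. By excision, $pr_1^*a\cap\Gamma$ comes from the homology
of $X\times V'$. Project to the second factor. \hfill$\Box$

\subsection{Relative Invariants and the Gluing Formula}

We use two symplectic cuts. Cutting $M$ near $Z$ gives $(X,E)$ and
$(\PP(N\oplus{\cal O}),E)$. Cutting $X$ near $E$ gives $(X,E)$ and
$(\PP({\cal O}(-1)\oplus{\cal O}),E)$. In each case we call the second piece the
{\it cap}.

The union of the two pieces maps to the original manifold, by $\pi$ or the
identity on $X$ and by the bundle projection on the cap. This map is a left
homotopy inverse of the collapsing map. So there are no vanishing cycles, and
every cohomology class extends to the two pieces by pullback. We may instead
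extend $pt$ by zero on the cap, and $i_*\delta$ or $j_*u$ by zero on $X$, and we
always do so. We write
$$
\langle\alpha_1,\ldots,\alpha_k\mid(d_1,u_1),\ldots,(d_l,u_l)\rangle_\beta
$$
for a connected genus zero relative invariant with contact orders $d_t\geq1$ and
relative insertions $u_t\in H^*(E;\Q)$.

\medskip
{\bf Proposition 2.4: (\cite{LR}; see \cite{HLR} for descendants)} For either
cut, a genus zero invariant of the original manifold is a finite sum over trees.
Each vertex lies on one of the two pieces, and each edge joins vertices on
different pieces and has a contact order. The homology class and the insertions
are distributed among the vertices. A tree contributes the product of the
relative invariants of its vertices, contracted with the diagonal of $E$ along the
edges, multiplied by the contact orders and divided by its number of
automorphisms.

\medskip
{\bf Proposition 2.5: (\cite{HLR} Section 7)} For the pair $(\PP^s,\PP^{s-1})$,
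for $d\geq1$ and for $0\leq k\leq s-1$, the degree $d$ invariant
$\langle\tau_{s(d-1)+k}(pt)\mid(d,\lambda^{s-1-k})\rangle$ is nonzero.

\section{Invariants with a Point Insertion}

In this section cohomology has rational coefficients. We first consider the
vertices in the cap $\PP(N\oplus{\cal O})$ whose class is $d$ times a line in a
fiber and which have a single edge.

If such a vertex has no marked point, its moduli space has complex virtual
dimension $\dim_{\mathbb C}E+sd-1$. This exceeds $\dim_{\mathbb C}E$, because
$s\geq2$. So the vertex contributes zero.

If it has one marked point, with insertion $\tau_m(i_*\delta)$, then evaluation at
the contact point gives a class $c_d(\psi^m\delta)\in H^*(E)$. The moduli space
maps to $Z$, so $c_d:H^*(Z)[\psi]\to H^*(E)$ is linear over $H^*(Z)$. The class
$c_d(\psi^m)$ has degree $2(m-s(d-1))$.

\medskip
{\bf Lemma 3.1:} The map
$c=(c_d)_{d\geq1}:H^*(Z)[\psi]\to\bigoplus_{d\geq1}H^*(E)$ is surjective.

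\medskip
{\bf Proof:} Write $m=s(d-1)+k$ with $0\leq k\leq s-1$, and let $v_m$ be the
class $\lambda^k$ in the $d$-th summand. By the Leray-Hirsch theorem, the $v_m$
form a basis of the target over $H^*(Z)$. For degree reasons
$c_{d'}(\psi^m)=0$ when $d'>d$. By Proposition 2.5, $c_d(\psi^m)$ restricts to a
nonzero multiple of $\lambda^k$ on a fiber of $\kappa$. Hence $c(\psi^m)$ is a
nonzero rational multiple of $v_m$ plus an $H^*(Z)$-linear combination of the
$v_{m'}$ with $m'<m$. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1.2:} We first show that
$$
\langle pt,\pi^*a_1,\ldots,\pi^*a_k\mid(d_1,u_1),\ldots,(d_l,u_l)
\rangle^{(X,E)}_\beta=0\qquad\mbox{whenever } l\geq1. \eqno(3.1)
$$

Call the $\omega_0$-area of the image of a class in $M$ its {\it weight}. If an
invariant in (3.1) is nonzero, then its weight
$$
\omega_0(\pi_*\beta)=\omega(\beta)+\varepsilon\,E\cdot\beta
$$
is a positive integer. Invariants of the cap can be computed with a structure for
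which the projection to $Z$ is holomorphic. So a nonzero invariant of the cap has
nonnegative weight, and has weight zero only in a multiple of the fiber class.

Suppose that (3.1) fails. Choose a nonzero invariant for which the triple
$(\omega_0(\pi_*\beta),k,l)$ is lexicographically smallest, and put
$A=\pi_*\beta$. Apply Proposition 2.4 to the invariant (1.1), with these $A$ and
$a_1,\ldots,a_k$, and with $l$ descendant insertions given by arbitrary elements
$x_1,\ldots,x_l$ of $H^*(Z)[\psi]$.

Consider a tree with nonzero contribution, and let $V_0$ be the vertex carrying
$pt$. The descendant insertions lie in the cap, so $V_0$ has at least one edge.
By minimality, $V_0$ has the full weight $\omega_0(A)$. It is therefore the only
vertex on $X$. Every other vertex has a fiber class and, since the graph is a
tree, a single edge. By minimality of $k$, all the $a_t$ lie on $V_0$. Each vertex
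in the cap must have a marked point, so there are at most $l$ edges. By minimality
of $l$ there are exactly $l$, and each vertex in the cap carries exactly one
$x_t$. Thus, with the usual signs for odd classes,
$$
0=\sum_{d_1',\ldots,d_l'}d_1'\cdots d_l'\,
\langle pt,\pi^*a_1,\ldots,\pi^*a_k\mid
(d_1',c_{d_1'}x_1),\ldots,(d_l',c_{d_l'}x_l)\rangle_{A^!-(\sum d_t')e}.
$$
By Lemma 3.1 we can choose $x_t$ with $c_{d_t}x_t=u_t$ and $c_dx_t=0$ for
$d\neq d_t$. The sum then reduces to a nonzero multiple of the chosen invariant.
This contradiction proves (3.1).

Now apply Proposition 2.4 to the cut of $X$ and the invariant in the theorem. By
(3.1), the vertex carrying $pt$ has no edges, so it is the whole tree. This forces
$l=0$ and $E\cdot\beta=0$, that is, $\beta=A^!$. In that case the invariant equals
$\langle pt,\pi^*a_1,\ldots,\pi^*a_k\mid\emptyset\rangle^{(X,E)}_{A^!}$. The same
argument for the cut of $M$ identifies this number with
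$\langle pt,a_1,\ldots,a_k\rangle^M_A$. \hfill$\Box$

\section{The Center of the Blow-up}

Let $D=r+2$ be the degree of $Y$. The manifold $Y$ is simply connected and has
torsion-free cohomology. Each even cohomology group has rank one, $H$ generates
$H^2(Y;\Z)$, and $H^3=D[pt]$. Write $b_3(Y)=2g$, where $g>0$.

\medskip
{\bf Lemma 4.1:} There are a closed oriented surface $\Sigma$ of positive genus
and a map $f_0:S^2\times S^2\times\Sigma\to Y$ with
$$
f_0^*H=\sigma_1+a\sigma_2+b\sigma_3,
$$
where $a,b$ are positive integers and the $\sigma_t$ are the orientation classes
of the three factors.

\medskip
{\bf Proof:} First let $\Sigma$ have genus $g$, and put
$W=S^2\times S^2\times\Sigma$. Choose symplectic bases $\xi_t,\xi_t'$ of
$H^3(Y;\Q)$ and $\zeta_t,\zeta_t'$ of $H^1(\Sigma;\Q)$. Set
$$
\varphi(H)=\sigma_1+\sigma_2+\sigma_3,\quad
\varphi(\xi_t)=(\sigma_1-\sigma_2)\zeta_t,\quad
\varphi(\xi_t')=-\frac3D(\sigma_1-\sigma_2)\zeta_t'.
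$$
Then $\varphi(H)$ annihilates every $\varphi(\xi_t)$ and $\varphi(\xi_t')$.
Moreover
$$
\varphi(\xi_t)\varphi(\xi_t')=\frac6D\,\sigma_1\sigma_2\sigma_3
=\frac1D\,\varphi(H)^3,
$$
and the images of two orthogonal basis elements have product zero. So $\varphi$
defines a ring homomorphism $H^*(Y;\Q)\to H^*(W;\Q)$. Both manifolds are
K\"ahler, hence formal \cite{DGMS}, \cite{S}. Therefore $\varphi$ lifts to a map
from the minimal model of $Y$ to the rational forms on $W$. It is thus induced by
a map $F:W\to Y_\Q$ to the rationalization of $Y$ \cite{BG}, \cite{S}.

Let $W_0$ be the first factor $S^2\times\{*\}$. Since $\varphi(H)$ has degree one
on $W_0$, we may assume that $F|_{W_0}$ lifts to a generator of $\pi_2(Y)$. The
map $Y\to Y_\Q$ has a Moore-Postnikov tower of principal fibrations with fibers
$K(G_m,m)$, where each $G_m$ is a torsion abelian group. We extend the lift one
stage at a time. The obstruction at each stage lies in
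$$
H^{m+1}(W,W_0;G_m)={\rm Hom}(H_{m+1}(W,W_0;\Z),G_m),
$$
so it has finite order, say $\ell$.

Let $\Sigma'\to\Sigma$ be the covering with group $H_1(\Sigma;\Z/\ell)$. Map
$W'=S^2\times S^2\times\Sigma'$ to $W$ by the identity, a based map of degree
$\ell$, and this covering. By the K\"unneth formula, the image of
$H_*(W',W_0;\Z)$ lies in $\ell H_*(W,W_0;\Z)$. Hence the obstruction vanishes on
$W'$. Replace $W$ by $W'$ and continue.

Since $\dim W=6$, we obtain a lift $f_0$ to $Y$ after finitely many steps. Each
replacement preserves $\sigma_1$ and multiplies $\sigma_2$ and $\sigma_3$ by
positive integers. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1.3:} Let $p$ be a prime not dividing $2ab$. Let $P$ be the
product of $S^1$ with the circle bundle of Euler number $p$ over $T^2$. This is a
manifold of the type considered by Thurston \cite{Th}. Let $\theta$ be a
connection form with $d\theta=p\,dx_1\wedge dx_2$, and let $x_3$ be the coordinate
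on $S^1$. Then $dx_1\wedge\theta+dx_2\wedge dx_3$ is a symplectic form on $P$ with
rational periods. So $B=P\times\Sigma$ is aspherical and has an integral
symplectic form $\omega_B$.

Compose $P\to T^2$ with a degree one map $T^2\to S^2$, and let $t\in H^2(P;\Z)$ be
the pullback of the generator. Then $t^2=0$. By the Gysin sequence, $pt=0$, and
$t\neq0$ in $H^2(P;\F_p)$. Let $f_1$ be the composition
$$
Z=S^2\times P\times\Sigma\longrightarrow S^2\times S^2\times\Sigma
\stackrel{f_0}{\longrightarrow}Y.
$$
Then $f_1^*H=\sigma+\rho^*y$ with $y=at+b\sigma_3$, and $y^2=2ab\,t\sigma_3$ is
nonzero modulo $p$. The class $f_1^*[pt]$ is an integer multiple of
$\sigma t\sigma_3$, so it is torsion.

Give $Z$ the product form $\omega_Z$ in which $S^2$ has area one. Since
$\dim B\leq2r$, there is a map $f_2:B\to\PP^r$ with $f_2^*h=[\omega_B]-y$ in real
cohomology. The map $i_0=(f_2\circ\rho,f_1):Z\to M$ satisfies
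$i_0^*[\omega_0]=[\omega_Z]$.

Put $n=r+3\geq9$. Since $\dim Z=8$ and $\dim M=2n\geq18$, we may perturb $i_0$ to
an embedding. The space of linear symplectic injections
$\mathbb R^8\to\mathbb R^{2n}$ is homotopy equivalent to $U(n)/U(n-4)$, which is
$(2n-8)$-connected. So there is a symplectic bundle map over $i_0$. The space of
all linear injections is $(2n-9)$-connected, so this bundle map is homotopic to
$di_0$ through injective ones. Proposition 2.1 gives a symplectic embedding $i$
homotopic to $i_0$. Properties (a), (b) and (c) depend only on the homotopy
class. \hfill$\Box$

\section{Chains of Holomorphic Spheres}

We keep the notation of Theorem 1.3. Thus $n=r+3$ and $s=r-1\geq5$, and
$$
c_1(M)(C)=5-D=3-r,\qquad c_1(N)[S^2\times\{pt\}]=-s,\qquad c_1(X)(\beta_0)=1.
$$
The classes $L$ and $C$ have area one, and $[\omega_0]$ is integral. So a stable
map to $M$ in either class has exactly one nonconstant component, and this
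component is simple.

We compute the operators $T_{L^!}$ and $T_{\beta_0}$ with one convenient
structure. Let $J_Z$ be a product structure on $S^2\times B$. Choose a small open
ball $B'\subset B$. Choose the connection on $N$ so that over $S^2\times B'$ it is
pulled back from the standard connection on ${\cal O}(-1)^{\oplus s}$ over $S^2$.
This is possible because $N$ has rank $s$ and degree $-s$ on $S^2$.

Let $J_0$ be an adapted structure which is generic outside $U$. By the standard
transversality theorems (\cite{MS2}, Sections 3.2 and 3.4), the following holds.
\begin{quote}
$(*)$ The $J_0$-spheres of class $L$ or $C$ which are not contained in $U$ are
regular. The evaluation maps on their one-pointed moduli spaces are transverse
to $Z$.
\end{quote}
In the next two lemmas cohomology has coefficients in $\F_p$, and $a\in H^*(M)$.
By the projection formula, $T_\beta(\pi^*a)$ is determined by the class
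$(\pi\circ ev_1,ev_2)_*[\Mbar]$ in the homology of $M\times X$.

\medskip
{\bf Lemma 5.1:} $T_{L^!}(\pi^*a)=\pi^*q^*q_*a$.

\medskip
{\bf Proof:} Since $B$ is aspherical, a sphere contained in $U$ represents a
multiple of $C$. So $(*)$ applies to all spheres of class $L$. Hence
${\cal N}=\Mbar_{0,2}(M,L,J_0)$ is a closed oriented manifold, and its map $ev_2$
is transverse to $Z$.

There is no bubbling in the class $L$, so ${\cal N}$ is cobordant over
$M\times M$ to the moduli space for the product complex structure. That space
consists of the two-pointed lines in the fibers of $q$. Therefore
$ev_*[{\cal N}]=[M\times_YM]$.

The map $ev_2$ is also transverse to $\pi$. So the fiber product
$\tilde{\cal N}={\cal N}\times_MX$ is a closed oriented manifold. Its class in
$M\times X$ is the pullback of $[M\times_YM]$ by $id\times\pi$, which is
$[M\times_YX]$.

Define
$$
\phi:\Mbar=\Mbar_{0,2}(X,L^!,\tilde J_0)\longrightarrow\tilde{\cal N}
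$$
by sending $u$ to the pair consisting of the stabilization of $\pi\circ u$ and the
point $ev_2(u)$. The virtual dimension of $\Mbar$ equals
$\dim\tilde{\cal N}=2(2r+3)$. By $(*)$, the curves meeting $Z$ have codimension at
least $2s-2$. So the curves which miss $Z$ and have distinct marked points form a
dense open subset of $\tilde{\cal N}$. Over this subset $\phi$ is a homeomorphism.
It identifies the linearized operators, so the curves there are regular and $\phi$
preserves orientation.

Proposition 2.2, applied to each component, gives
$\phi_*[\Mbar]=[\tilde{\cal N}]$. Thus
$(\pi\circ ev_1,ev_2)_*[\Mbar]=[M\times_YX]$, and this correspondence acts by
$\pi^*q^*q_*$. \hfill$\Box$

\medskip
{\bf Lemma 5.2:} $T_{\beta_0}(\pi^*a)=\pm j_*\kappa^*\rho^*\rho_*i^*a$.

\medskip
{\bf Proof:} Let $u\in\Mbar=\Mbar_{0,2}(X,\beta_0,\tilde J_0)$. The image of
$\pi\circ u$ is a simple sphere of class $C$. It meets $Z$, because
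$E\cdot\beta_0=-1$.

The one-pointed spheres of class $C$ not contained in $U$ form a manifold of
dimension $2(n-2+c_1(C))=8$. The codimension of $Z$ is $2s\geq10$, so by $(*)$
none of them meets $Z$. Hence $u$ lies in $\tilde U$. Its projection to $B$ is
holomorphic, hence equal to a constant $b$, since $B$ is aspherical.

Project the first marked point from $\tilde U$ to $Z$, and the second to $E$. This
defines a continuous map
$$
\phi:\Mbar\longrightarrow Z\times_BE=S^2\times E,
$$
and $(\pi\circ ev_1,ev_2)$ is homotopic to $(i\times j)\circ\phi$. The target has
dimension $2n$, which is the virtual dimension of $\Mbar$.

Suppose that $b\in B'$. The nonconstant component of $\pi\circ u$ is then a
holomorphic section of ${\cal O}(-1)^{\oplus s}$, so it is the zero section. Thus
$u$ lies in
$$
\kappa^{-1}(S^2\times\{b\})=S^2\times\PP^{s-1}.
$$
A curve of bidegree $(1,k)$ in this product has class $\beta_0+ke$. So $u$ is a
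constant section $S^2\times\{pt\}$ with two marked points.

Near such a curve, $(X,\tilde J_0)$ is the product of $B'$ with a complex
manifold. The curve is constant in $B'$. In the other factor its normal bundle is
an extension of ${\cal O}(-1)$ by ${\cal O}^{\oplus(s-1)}$. So it is regular.

It follows that $\phi$ is a homeomorphism over $B'$. Where the two marked points
are distinct, the curves are regular and simple, with smooth domain. By
Proposition 2.2, $\phi_*[\Mbar]=\pm[Z\times_BE]$. This correspondence acts by the
stated formula. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1.4:} We work over $\F_p$. Since $p>D$, the group
$H^{2k}(Y)$ is spanned by $H^k$ for $0\leq k\leq3$. By Theorem 1.3(b) and
Poincar\'e duality, there is $\gamma\in H^2(B;\F_p)$ with
$$
\int_B\gamma y^2=1.
$$
We omit $\rho^*$ from the notation.

Let $J$ be as in the theorem, and let $x\in X$. Put $K_0=\{x\}$ and
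$K_m=ev_2(ev_1^{-1}(K_{m-1}))$. Here we use the $J$-holomorphic stable maps of
class $L^!$ for odd $m$, and those of class $\beta_0$ for even $m$. We must show
that $K_7=X$. The operators $T_\beta$ are deformation invariant, so Lemmas 5.1 and
5.2 can be used in Lemma 2.3 for this $J$.

The set $K_0$ carries the point class. By Lemma 5.1, $K_1$ carries
$\pi^*q^*[pt]$, and hence $\pi^*q^*H^3$.

\medskip
{\bf Claim:} If $m$ is odd and $K_m$ carries $\pi^*q^*H^k$, where $1\leq k\leq3$,
then $K_{m+2}$ carries $\pi^*q^*H^{k-1}$.

\medskip
We have $\rho_*f^*H^k=\rho_*(\sigma+y)^k=ky^{k-1}$. So by Lemma 5.2, $K_{m+1}$
carries $j_*\kappa^*y^{k-1}$. Multiply this class by
$j_*(\lambda^{l-1}\kappa^*\delta)$ and use the first identity in (2.1). We find
that $K_{m+1}$ carries
$$
j_*\bigl(\lambda^l\kappa^*(\delta y^{k-1})\bigr)
\qquad\mbox{for all } l\geq1 \mbox{ and } \delta\in H^*(Z).
$$
Now expand $\pi^*i_*(\gamma y^{k-1})$ by the second identity in (2.1). The term
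without $\lambda$ vanishes, because $c_{s-1}(N)\gamma$ has degree
$2s>\dim Z$. So $K_{m+1}$ carries $\pi^*i_*(\gamma y^{k-1})$.

By Lemma 5.1, $K_{m+2}$ carries $\pi^*q^*f_*(\gamma y^{k-1})$. The class
$f_*(\gamma y^{k-1})$ lies in $H^{2k-2}(Y)$, and
$$
\int_Yf_*(\gamma y^{k-1})\,H^{4-k}
=\int_Z\gamma y^{k-1}(\sigma+y)^{4-k}
=(4-k)\int_B\gamma y^2=4-k\neq0.
$$
It is therefore a nonzero multiple of $H^{k-1}$. This proves the claim.

Applying the claim three times, we see that $K_7$ carries $1$. Hence $K_7=X$.
\hfill$\Box$

\medskip
{\bf Proof of Theorem 1.1:} Put $r=n-3$, and let $X$ be the blow-up in Theorem
1.4. It is simply connected, because $M$ is. Joining the seven stable maps at
their marked points gives a stable map of genus zero in the class
$A=4L^!+3\beta_0$. This proves (1).

For (2) we compute the invariants of $M$ with the product complex structure. The
canonical bundle of $Y$ is ample, so $Y$ is not uniruled. Choose a point
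$y_0\in Y$ which lies on no rational curve, and put $F=\PP^r\times\{y_0\}$. Every
genus zero stable map through a point of $F$ lies in $F$. The bundle $TM|_F$ is
globally generated, so these maps are unobstructed and the point condition is
transverse. Hence a descendant invariant of $M$ with an insertion $pt$ vanishes
unless its class is a multiple of $L$. In that case it equals the corresponding
invariant of $F$, with the other insertions restricted to $F$.

For $\delta\in H^*(Z;\Q)$ and any $k$, Theorem 1.3(c) gives
$$
\int_Fh^k\,i_*\delta=\int_Zi^*h^k\cdot\delta\cdot f^*[pt]=0.
$$
So $i_*\delta$ restricts to zero on $F$, and (1.1) holds. The point class of $M$
also restricts to zero on $F$, so all invariants of $M$ with two point insertions
vanish.

Finally, $H^*(X;\Q)=\pi^*H^*(M;\Q)+j_*H^*(E;\Q)$, and the point class of $X$ is
pulled back from $M$. Statement (2) now follows from Theorem 1.2. \hfill$\Box$

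\begin{thebibliography}{DGMS}

\bibitem[AMS1]{AMS1} M. Abouzaid, M. McLean and I. Smith, Complex cobordism,
Hamiltonian loops and global Kuranishi charts, arXiv:2110.14320.

\bibitem[AMS2]{AMS2} M. Abouzaid, M. McLean and I. Smith, Gromov-Witten
invariants in complex and Morava-local K-theories, Geom. Funct. Anal. 34 (2024).

\bibitem[BSWX]{BSWX} S. Bai, E. Shelukhin, N. Wilkins and G. Xu, Quantum Steenrod
powers and Hamiltonian maps, arXiv:2607.25960.

\bibitem[BX]{BX} S. Bai and G. Xu, An integral Euler cycle in normally complex
orbifolds and $\Z$-valued Gromov-Witten type invariants, arXiv:2201.02688.

\bibitem[BG]{BG} A. K. Bousfield and V. K. A. M. Gugenheim, On PL de Rham theory
and rational homotopy type, Mem. Amer. Math. Soc. 179 (1976).

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, Real
homotopy theory of K\"ahler manifolds, Invent. Math. 29 (1975).

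\bibitem[EM]{EM} Y. Eliashberg and N. Mishachev, Introduction to the
$h$-principle, Amer. Math. Soc., 2002.

\bibitem[FO]{FO} K. Fukaya and K. Ono, Floer homology and Gromov-Witten invariant
over integer of general symplectic manifolds: summary, Adv. Stud. Pure Math. 31
(2001).

\bibitem[G]{G} M. Gromov, Partial Differential Relations, Springer, 1986.

\bibitem[H]{H} J. Hu, Gromov-Witten invariants of blow-ups along points and
curves, Math. Z. 233 (2000).

\bibitem[HLR]{HLR} J. Hu, T.-J. Li and Y. Ruan, Birational cobordism invariance of
uniruled symplectic manifolds, Invent. Math. 172 (2008).

\bibitem[K]{K} J. Koll\'ar, Low degree polynomial equations: arithmetic, geometry
and topology, European Congress of Mathematics (Budapest, 1996), Birkh\"auser,
1998.

\bibitem[LR]{LR} A.-M. Li and Y. Ruan, Symplectic surgery and Gromov-Witten
invariants of Calabi-Yau 3-folds, Invent. Math. 145 (2001).

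\bibitem[LtR]{LtR} T.-J. Li and Y. Ruan, Symplectic birational geometry,
arXiv:0906.3265.

\bibitem[M1]{M1} D. McDuff, Examples of simply-connected symplectic
non-K\"ahlerian manifolds, J. Differential Geom. 20 (1984).

\bibitem[M2]{M2} D. McDuff, Hamiltonian $S^1$-manifolds are uniruled, Duke Math.
J. 146 (2009).

\bibitem[MS1]{MS1} D. McDuff and D. Salamon, Introduction to Symplectic Topology,
third edition, Oxford, 2017.

\bibitem[MS2]{MS2} D. McDuff and D. Salamon, $J$-holomorphic Curves and Symplectic
Topology, second edition, Amer. Math. Soc., 2012.

\bibitem[PD]{PD} Point descendants and symplectic deformations, preprint,
arXiv:2612.42605.

\bibitem[R]{R} Y. Ruan, Virtual neighborhoods and pseudo-holomorphic curves,
Turkish J. Math. 23 (1999).

\bibitem[S]{S} D. Sullivan, Infinitesimal computations in topology, Publ. Math.
IH\'ES 47 (1977).

\bibitem[Ta]{Ta} N. Tausik, Gromov-Witten nonvanishing and symplectic deformations
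of toric varieties, arXiv:2611.13422.

\bibitem[Th]{Th} W. Thurston, Some simple examples of symplectic manifolds, Proc.
Amer. Math. Soc. 55 (1976).

\bibitem[Ti]{Ti} Z. Tian, Symplectic geometry of rationally connected threefolds,
Duke Math. J. 161 (2012).

\bibitem[V]{V} C. Voisin, Rationally connected 3-folds and symplectic geometry,
Ast\'erisque 322 (2008).

\bibitem[Zh]{Zh} Zhou, Two-point Gromov-Witten nonvanishing on rationally
connected threefolds, arXiv:2612.19970.

\bibitem[Zi]{Zi} A. Zinger, Some questions in the theory of pseudoholomorphic
curves, arXiv:1805.09581.

\end{thebibliography}

\end{document}
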